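\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mloc}[1]{M_{\mathrm{loc}}({#1})}
\newcommand{\Mit}[2]{M_{\mathrm{loc}}^{({#1})}({#2})}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Seq}{\mathrm{Seq}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{A very long tower of local multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a separable, unital, primitive AF-algebra $A$ whose iterated local
multiplier algebras increase strictly through all countable ordinals. In
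particular, the third local multiplier algebra of a $C^*$-algebra can differ
from the second. After tensoring $A$ with a suitable commutative algebra, the
iteration continues beyond any prescribed ordinal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be a $C^*$-algebra. The multiplier algebras $M(I)$ of its closed
essential ideals form a directed system under restriction of multipliers, and
the limit of this system is the \emph{local multiplier algebra} $\Mloc A$; see
\cite{ped} and the monograph~\cite{AM03}. As $\Mloc A$ is a $C^*$-algebra
containing $A$, the construction can be repeated. We put
\[
\Mit0A=A,\qquad \Mit{\alpha+1}A=M_{\mathrm{loc}}\bigl(\Mit\alpha A\bigr),
\]
and take the $C^*$-direct limit at limit ordinals. Once two consecutive terms of
this \emph{tower} agree, it is constant from there on. Two questions arise.
\begin{enumerate}
\item Does the tower always stop at $\Mit1A$?
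\item If not, does it always stop at $\Mit2A$, or at some later fixed stage?
\end{enumerate}

Question~(1) is due to Pedersen~\cite{ped}. Ara and Mathieu answered it in the
negative in~\cite{AM06}, by means of unital, primitive AF-algebras. Examples of
type~I, among them $C[0,1]\otimes K(\ell^2)$, were then found in \cite{AM08} and
by Argerami, Farenick and Massey in~\cite{AFM09}, and a systematic supply of
examples is given in~\cite{AM11}.

The results bearing on Question~(2) have all been positive. The towers of the
algebras in \cite{AM06} stop at the second step. So does the tower of every
separable $C^*$-algebra whose primitive spectrum has a dense $G_\delta$ of
closed points, by Somerset's work \cite{somer} and \cite[Theorem~3.2]{AM11}, and
so does the tower of every spatial continuous trace algebra
\cite[Theorem~6.7]{AFM13}. The possibility that the finite iterates fail to
stabilise is raised at the end of~\cite{AM06}. Mathieu's survey \cite{mat}
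closes by observing that no example with $\Mit3A\ne\Mit2A$ appears to be known,
and we are not aware of a later one.

We show that Question~(2) has a negative answer in every form. Recall that an
infinite-dimensional $C^*$-algebra is \emph{just-infinite} if all its proper
quotients are finite-dimensional.

\begin{theor}\label{thm:main}
There is a separable, unital, primitive, just-infinite AF-algebra\/ $A$ such that
\[
\Mit{\alpha+1}A\ne\Mit{\alpha}A\qquad\text{for every countable ordinal }\alpha.
\]
\end{theor}

Without separability there is no bound at all.

\begin{theor}\label{thm:long}
Let\/ $A$ be the algebra constructed for Theorem~\ref{thm:main}. For every
ordinal\/ $\gamma$ there is a Stonean space\/ $X$ such that\/ $B=C(X,A)$ satisfies\/
$\Mit{\alpha+1}B\ne\Mit\alpha B$ for all\/ $\alpha\le\gamma$.
\end{theor}

We prove the two theorems together; for the first one the reader may take $X$ to
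be a point throughout. The algebra $A$ has finite-dimensional irreducible
representations $\pi_s$, $s\in\N$. For each $T\subseteq\N$ we build a projection
$p_T$ which oscillates near $\pi_s$ precisely when $s\in T$. It is a sum of
projections onto maximally entangled vectors. Such vectors induce traces on matrix algebras, so the
oscillation at $\pi_s$ is almost invisible to an element whose image under
$\pi_s$ has small relative rank. By prescribing these ranks we arrange that
$p_T$ lies in $\Mit\alpha A$ if and only if $T$ lies in the $\alpha$-th member of
an explicit chain of ideals of subsets of~$\N$.

The idea of adding up orthogonal projections which require smaller and smaller
essential ideals comes from~\cite{AM06}, although we use none of the results of
that paper. As in \cite{AM08,AFM09,AM11}, we form our sums in Hamana's injective
envelope. What we need about it is contained in the following statement; see
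\cite{ham} and \cite[Section~2]{AM08} for~(i), and \cite[Lemma~4.1, Theorem~4.2
and Corollary~4.3]{FP}, applied to $C$, for~(ii).

\begin{theor}[Hamana; Frank--Paulsen]\label{thm:env}
Let\/ $B$ be a unital\/ $C^*$-algebra with injective envelope\/ $I(B)$, and let\/
$C$ be a\/ $C^*$-algebra with\/ $B\subseteq C\subseteq I(B)$.
\begin{itemize}
\item[(i)] $I(B)$ is monotone complete and\/ $I(C)=I(B)$. The centre of\/ $B$ is
central in\/ $I(B)$, and every non-zero closed ideal of\/ $C$ has non-zero
intersection with\/~$B$.
\item[(ii)] If\/ $J$ is a closed essential ideal of\/ $C$, then its annihilator in\/
$I(B)$ is zero and\/ $M(J)=\{y\in I(B)\mid yJ+Jy\subseteq J\}$. The closure of the
union of these algebras is\/ $\Mloc C$.
\end{itemize}
\end{theor}

The last two assertions of (i) are consequences of rigidity, by which a unital
completely positive map $C\to I(B)$ fixing $B$ is the inclusion. The theorem
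places the whole tower of $B$ inside~$I(B)$.

Section~\ref{sec:sets} deals with the ideals of sets and
Section~\ref{sec:matrix} with the algebra~$A$. They are brought together in
Section~\ref{sec:multi}, where both theorems are proved. A short
Section~\ref{sec:towers} contains an example and some remaining questions.

\section{Ideals of Sets}\label{sec:sets}

In this section we set up the combinatorial chain which the tower will
reproduce. It is in the spirit of the iterated Fr\'echet ideals of descriptive
set theory.

Let $\N=\{1,2,\dots\}$, and let $\Seq$ be the countable set of non-empty, finite,
non-decreasing sequences in~$\N$. For each $s\in\N$ fix a non-decreasing sequence
\[
\kappa_s=\bigl(\kappa_s(1),\dots,\kappa_s(s-1)\bigr)
\]
in $\N$, in such a way that every $\sigma\in\Seq$ is an initial segment of
some~$\kappa_s$. For $\sigma\in\Seq$ and $m,k\in\N$ put
\[
S_\sigma=\{s\mid\sigma\text{ is an initial segment of }\kappa_s\},\qquad
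S(m,k)=\{s>m\mid\kappa_s(m)\le k\}.
\]
The sets $S(m,k)$ decrease with $m$ and increase with $k$, and
$\bigcup_kS(m,k)=\{s\mid s>m\}$.

Let $X$ be a non-empty Stonean space, that is, a compact Hausdorff space in which
open sets have open closures. By a \emph{partition} of $X$ we mean a family
$(V_i)$ of disjoint, possibly empty, clopen sets with dense union. A
\emph{marked partition} $(V_i,m_i)$ is a partition together with numbers
$m_i\in\N$. For $T\subseteq\N\times X$ and $V\subseteq X$ we write
$T|V=T\cap(\N\times V)$. The \emph{sections} of $T$ are the sets
$T_s=\{t\mid(s,t)\in T\}$.

We define families $\cI_\alpha$ of subsets of $\N\times X$ by recursion. Let
$\cI_0=\{\emptyset\}$, and let $\cI_\lambda=\bigcup_{\alpha<\lambda}\cI_\alpha$ for a
limit ordinal~$\lambda$. A set $T$ belongs to $\cI_{\alpha+1}$ if there is a marked
partition $(V_i,m_i)$, called a \emph{witness}, such that
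\begin{equation}\label{eq:witness}
T\cap\bigl(S(m_i,k)\times V_i\bigr)\in\cI_\alpha\qquad\text{for all $i$ and all }k\in\N.
\end{equation}
We write $\cI_\infty$ for the union of all the~$\cI_\alpha$. Note that $T\in\cI_1$ if and
only if, for some marked partition, $T$ misses all the sets
$\{s\mid s>m_i\}\times V_i$. In particular $\{1,\dots,m\}\times X\in\cI_1$.

\begin{lem}\label{lem:ideal}
Each\/ $\cI_\alpha$ is closed under subsets and finite unions, and\/
$\cI_\alpha\subseteq\cI_\beta$ for\/ $\alpha\le\beta$.
\end{lem}

\begin{proof}
Closure under subsets is immediate by induction. It implies that
$\cI_\alpha\subseteq\cI_{\alpha+1}$, any marked partition being a witness. Closure
under finite unions follows by induction too: if $(V_i,m_i)$ and $(V'_j,m'_j)$ are
witnesses for $T$ and $T'$, then $(V_i\cap V_j',\max\{m_i,m_j'\})$ is one for
$T\cup T'$.
\end{proof}

We say that $X$ \emph{resolves} a limit ordinal $\lambda$ if there are partitions
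$(V_{j,\beta})_{\beta<\lambda}$, one for each $j\in\N$, with the following property:
for every non-empty clopen set $V$ and every $\beta_0<\lambda$, we have
$V\cap V_{j,\beta}\ne\emptyset$ for some $j$ and some $\beta\ge\beta_0$. The second part of
the next lemma uses the collapsing algebra familiar from forcing.

\begin{lem}\label{lem:resolve}
The one-point space resolves every countable limit ordinal. For every infinite
ordinal\/ $\gamma$ there is a Stonean space which resolves all limit
ordinals\/ $\lambda\le\gamma$.
\end{lem}

\begin{proof}
If $X$ is a point, take a cofinal sequence $(\beta_j)$ in $\lambda$, and let
$V_{j,\beta}$ be $X$ for $\beta=\beta_j$ and empty otherwise.

For the second statement give $\gamma$ the discrete topology, and let $X$ be the
Stone space of the complete Boolean algebra of regular open subsets
of~$\gamma^{\N}$. For $0<\beta<\lambda$ let $V_{j,\beta}$ correspond to
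$\{g\mid g(j)=\beta\}$, and let $V_{j,0}$ correspond to
$\{g\mid g(j)=0\text{ or }g(j)\ge\lambda\}$. A non-empty open subset of
$\gamma^\N$ contains a cylinder restricting only finitely many coordinates. Hence
every non-empty clopen subset of $X$ meets all the $V_{j,\beta}$ once $j$ is large.
\end{proof}

\begin{prop}\label{prop:chain}
Suppose that\/ $X$ resolves all limit ordinals\/ $\lambda\le\gamma$. Then, for every\/
$\alpha\le\gamma$, there is a set\/ $T\in\cI_\infty\setminus\cI_\alpha$ with clopen sections.
\end{prop}

\begin{proof}
Call $T$ an \emph{$(\alpha,\sigma)$-set} if $T\subseteq S_\sigma\times X$, its sections are clopen,
$T\in\cI_\infty$, and $T|V\notin\cI_\alpha$ for every non-empty clopen set~$V$.
We show by induction on $\alpha\le\gamma$ that $(\alpha,\sigma)$-sets exist for all
$\sigma\in\Seq$. For $\alpha=0$ take $\{s\}\times X$ with $s\in S_\sigma$.

Let $\alpha>0$, and let $\sigma$ have length $l$ and last entry~$c$. For $j\in\N$, let
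$\sigma_j$ be $\sigma$ followed by $j$ entries equal to $c+j$. The sets $S_{\sigma_j}$ are
disjoint subsets of $S_\sigma$, and
\begin{equation}\label{eq:branches}
S_{\sigma_j}\cap S(l+1,k)=\emptyset\quad(j>k),\qquad
S_{\sigma_j}\subseteq S(m,c+j)\quad(j\ge m).
\end{equation}
We shall take $T=\bigcup_jT^j$, where each $T^j\subseteq S_{\sigma_j}\times X$ has clopen
sections and belongs to~$\cI_\infty$. Such a union has clopen sections. Moreover, if
all $T^j$ lie in $\cI_\delta$, then the first part of \eqref{eq:branches} shows that
$T\in\cI_{\delta+1}$, with witness $(X,l+1)$. It remains to choose the $T^j$ so that
no $T|V$ with $V\neq\emptyset$ belongs to~$\cI_\alpha$.

If $\alpha=\beta+1$, let $T^j$ be a $(\beta,\sigma_j)$-set. Suppose that $T|V\in\cI_{\beta+1}$,
with witness $(V_i,m_i)$. Pick $i$ with $V\cap V_i\ne\emptyset$ and put $j=m_i$. The
second part of \eqref{eq:branches} gives $T^j|(V\cap V_i)\in\cI_\beta$, a
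contradiction.

If $\alpha$ is a limit ordinal, take partitions $(V_{j,\beta})_{\beta<\alpha}$ resolving it,
and a $(\beta,\sigma_j)$-set $T^{j,\beta}$ for all $j$ and $\beta<\alpha$. Let the $s$-th
section of $T^j$ be the closure of $\bigcup_\beta(T^{j,\beta}_s\cap V_{j,\beta})$. Then
$T^j|V_{j,\beta}=T^{j,\beta}|V_{j,\beta}$. If all $T^{j,\beta}$ lie in $\cI_\delta$, it follows that
$T^j\in\cI_{\delta+1}$, a witness being $(V_{j,\beta})_\beta$ with arbitrary marks. Suppose
that $T|V\in\cI_{\beta_0}$ for some $\beta_0<\alpha$. Pick $j$ and $\beta\ge\beta_0$ with
$V\cap V_{j,\beta}\ne\emptyset$. Then $T^{j,\beta}|(V\cap V_{j,\beta})\in\cI_\beta$, again a
contradiction.
\end{proof}

\section{Matrix Algebras}\label{sec:matrix}

We now encode the sequences $\kappa_s$ in an AF-algebra. Its Bratteli diagram has
the shape used by Grigorchuk, Musat and R{\o}rdam \cite[Section~4.1]{GMR} and by
R{\o}rdam \cite{ror} to obtain just-infinite algebras. What matters here is the
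choice of the multiplicities.

Put $\nu_0=1$ and define recursively, for $n\ge1$,
\begin{gather*}
d_n=\prod_{i=1}^{n-1}2^i\kappa_n(i)\,\nu_i^2,\qquad a_{0,n}=d_n,\qquad
a_{i,n}=\frac{d_n}{2^i\kappa_n(i)\,\nu_i}\quad(1\le i<n),\\
\nu_n=\sum_{i=0}^{n-1}a_{i,n}\nu_i .
\end{gather*}
These are positive integers, and $a_{i,n}\ge\nu_i\ge d_i$ for $1\le i<n$. Let
$F_n=M_{\nu_0}\oplus\dots\oplus M_{\nu_n}$, and embed $F_{n-1}$ unitally in $F_n$ by
\[
(x_0,\dots,x_{n-1})\longmapsto
\Bigl(x_0,\dots,x_{n-1},\ \bigoplus_{i<n}x_i\otimes1_{a_{i,n}}\Bigr).
\]
From now on $A$ denotes the AF-algebra $\ol{\bigcup_nF_n}$.

Let $z_{0,n},\dots,z_{n,n}$ be the minimal central projections of $F_n$, and put
\[
u_n=z_{n,n},\qquad E_n=u_nF_n\cong M_{\nu_n},\qquad
q_{i,n}=z_{i,n-1}-z_{i,n}\quad(i<n),\qquad r_n=q_{0,n}.
\]
Thus $q_{i,n}$ is the projection of $E_n$ onto the copies of the $i$-th summand.
For fixed $i$, the $q_{i,n}$ are mutually orthogonal subprojections of $u_i$ which
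commute with~$E_i$. Ranks being taken in $E_s$, we have
\begin{equation}\label{eq:ranks}
\rank r_s=d_s,\qquad\rank q_{i,s}=\frac{d_s}{2^i\kappa_s(i)}\quad(1\le i<s).
\end{equation}
For $n\ge s$, the map $b\mapsto z_{s,n}b$ is an isomorphism of $E_s$ onto
$z_{s,n}F_n$. Hence there is a $*$-homomorphism $\pi_s\colon A\to E_s$ with
$z_{s,n}a=z_{s,n}\pi_s(a)$ for $a\in F_n$, $n\ge s$. By density,
\begin{equation}\label{eq:pi}
\lim_{n\to\infty}\bigl\|z_{s,n}\bigl(a-\pi_s(a)\bigr)\bigr\|=0\qquad(a\in A).
\end{equation}

For $m\ge1$, let $I_m$ be the closed ideal of $A$ generated by $u_m$, and put
$h_{m,n}=\sum_{i=m}^nz_{i,n}$, with $h_{m,m-1}=0$. Since all multiplicities are
non-zero, $h_{m,n}F_n$ is the ideal of $F_n$ generated by~$u_m$. Therefore
$(h_{m,n})_{n\ge m}$ is an approximate identity of $I_m$, and $u_s\in I_m$ for
$s\ge m$. Also
\begin{equation}\label{eq:h}
h_{m,n}-h_{m,n-1}=\sum_{i<m}q_{i,n}\qquad(n\ge m).
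\end{equation}
In particular $h_{1,n}=r_1+\dots+r_n$. As $u_s\le h_{1,s}$, we obtain
\begin{equation}\label{eq:orth}
E_s(1-h_{1,s})=0,\qquad E_sr_{s'}=0\quad(s'>s).
\end{equation}

\begin{lem}\label{lem:prime}
Every non-zero closed ideal of\/ $A$ contains some\/ $I_m$. The algebra\/ $A$ is
primitive and just-infinite.
\end{lem}

\begin{proof}
A non-zero closed ideal meets some $F_n$, so it contains some $z_{i,n}$. It then
contains the non-zero element $q_{i,n+1}$ of the simple algebra $E_{n+1}$, and
hence~$u_{n+1}$. Thus $A$ is prime, and it is primitive because it is separable.
Finally, $A/I_m\cong F_{m-1}$.
\end{proof}

Let $1\le s<n$. Identify $q_{s,n}E_nq_{s,n}$ with $E_s\otimes M_{a_{s,n}}$ in such a
way that $bq_{s,n}=b\otimes1$ for $b\in E_s$. Take an orthonormal basis
$\xi_1,\dots,\xi_{d_s}$ of the range of $r_s$ in $\mathbb C^{\nu_s}$, and orthonormal
vectors $\eta_1,\dots,\eta_{d_s}$ in $\mathbb C^{a_{s,n}}$. We define $p_{s,n}\in E_n$
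to be the rank one projection onto the unit vector
\[
d_s^{-1/2}\sum_{j=1}^{d_s}\xi_j\otimes\eta_j .
\]
Then $p_{s,n}\le r_sq_{s,n}$, so all the $p_{s,n}$ are mutually orthogonal. Let
$\omega_s$ be the state of $E_s$ given by $\omega_s(b)=\Tr(r_sb)/d_s$.

\begin{lem}\label{lem:entangled}
Fix\/ $s$, let\/ $P$ be a finite sum of distinct projections\/ $p_{s,n}$, and let\/
$b\in E_s$. Then\/ $PbP=\omega_s(b)P$, and
\[
\|Pbu_m\|^2\le\|b\|^2/\kappa_s(m)\qquad(1\le m<s).
\]
\end{lem}

\begin{proof}
Evaluating $b\otimes1$ at the above vector gives
$p_{s,n}bp_{s,n}=\omega_s(b)p_{s,n}$. For $n\ne n'$ we have $p_{s,n}bp_{s,n'}=0$,
because $b$ commutes with~$q_{s,n}$. This proves the first assertion.

Since $u_m\le h_{m,s-1}$, the projection $u_mu_s\in E_s$ is dominated by
$\sum_{i=m}^{s-1}q_{i,s}$. By \eqref{eq:ranks} and the monotonicity of $\kappa_s$,
its rank is at most $d_s/\kappa_s(m)$. Consequently
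\[
\|Pbu_m\|^2\le\omega_s(bu_mb^*)\le\|b\|^2\,\frac{\rank(u_mu_s)}{d_s}
\le\frac{\|b\|^2}{\kappa_s(m)}.\qedhere
\]
\end{proof}

\section{Multiplier Algebras}\label{sec:multi}

Throughout this section, $X$ is a non-empty Stonean space, $B=C(X,A)$, and
$B_\alpha=\Mit\alpha B\subseteq I(B)$. We regard $A$ as the algebra of constant
functions, and we identify a clopen set $V\subseteq X$ with the corresponding
central projection of~$B$. Our goal is Theorem~\ref{thm:level}, which locates
certain projections in the tower.

We begin with some conventions for computing in $I(B)$. The sum of an orthogonal
family $(e_j)$ of projections is the supremum of its finite partial sums. In a
monotone complete algebra the maps $x\mapsto y^*xy$ preserve suprema of bounded
increasing nets \cite[Chapter~2]{SW}, so
\begin{equation}\label{eq:sup}
\Bigl\|\Bigl(\sum_je_j\Bigr)y\Bigr\|
=\sup_{F\text{ finite}}\Bigl\|\sum_{j\in F}e_jy\Bigr\|\qquad(y\in I(B)).
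\end{equation}
In particular, terms with $e_jy=0$ may be dropped from $(\sum_je_j)y$.

If $(V_i)$ is a disjoint family of clopen sets and $V$ is the closure of its
union, then $V-\sum_iV_i$ annihilates an essential ideal of $B$ and is therefore
zero. Hence
\begin{equation}\label{eq:central}
\|Vy\|=\sup_i\|V_iy\|\qquad(y\in I(B)).
\end{equation}
Moreover, for every bounded family $(y_i)$ in $I(B)$ there is $y\in I(B)$ with
$V_iy=V_iy_i$ for all~$i$. For positive $y_i$ take the supremum of the finite sums
of the $V_iy_i$; the general case follows by linearity.

For $t\in X$ we use the seminorm
\[
\|y\|_t=\inf\{\|Vy\|\mid V\text{ clopen},\ t\in V\},
\]
which equals $\|y(t)\|$ if $y\in B$. The set $\{t\mid\|y\|_t<c\}$ is open. If $O$ is
an open subset of it, then
\begin{equation}\label{eq:closure}
\|\ol O\,y\|\le c,
\end{equation}
as one sees by applying \eqref{eq:central} to a maximal disjoint family of non-empty clopen
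sets $V\subseteq O$ with $\|Vy\|<c$.

For a marked partition $\cP=(V_i,m_i)$, let $J_\alpha(\cP)$ be the closed ideal of
$B_\alpha$ generated by the projections $V_iu_{m_i}$.

\begin{lem}\label{lem:essential}
The ideals\/ $J_\alpha(\cP)$ are essential, and every closed essential ideal of\/
$B_\alpha$ contains one of them.
\end{lem}

\begin{proof}
Let $K$ be a non-zero closed ideal of~$B_\alpha$. By Theorem~\ref{thm:env} there is
$x\in K\cap B$ of norm one. Choose a non-empty clopen set $V$ and $a\in A$ with
$\|a\|=1$ and $\|V(x-a)\|<1$. The $*$-homomorphism $A\to B_\alpha/K$,
$a'\mapsto Va'+K$, is not isometric, so it is not injective. By
Lemma~\ref{lem:prime}, $Vu_m\in K$ for some~$m$.

Given $\cP$, pick $i$ with $V\cap V_i\ne\emptyset$. Then
$(V\cap V_i)u_{\max\{m,m_i\}}$ is a non-zero element of $K\cap J_\alpha(\cP)$, and thus
$J_\alpha(\cP)$ is essential. Conversely, let $J$ be essential and let $U$ be a non-empty
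clopen set. The first paragraph, applied to $K=UJ$, provides a non-empty clopen
set $V\subseteq U$ and $m$ with $Vu_m\in J$. A maximal disjoint family of such sets $V$
yields the required marked partition.
\end{proof}

For $S\subseteq\N$ put $r_S=\sum_{s\in S}r_s$. Since $r_Sh_{1,n}\in I_1$ for all $n$, this
projection multiplies the essential ideal $C(X,I_1)$, so $r_S\in B_1$.

\begin{lem}\label{lem:cover}
If\/ $S\subseteq S(m,k)$, then\/ $r_S$ lies in the ideal of\/ $B_1$ generated by\/~$u_m$.
\end{lem}

\begin{proof}
Put $l=2^mk$. For $s\in S$ we have $\rank r_s\le l\cdot\rank q_{m,s}$
by~\eqref{eq:ranks}. Hence there are partial isometries
$v_{s,1},\dots,v_{s,l}\in r_sE_sq_{m,s}$ with $\sum_jv_{s,j}v_{s,j}^*=r_s$. By
\eqref{eq:h}, both $r_s$ and $q_{m,s}$ are dominated by $h_{m+1,s}-h_{m+1,s-1}$.
Therefore $v_j=\sum_{s\in S}v_{s,j}$ converges strictly in $M(I_{m+1})$, which is
contained in $M(C(X,I_{m+1}))\subseteq B_1$. We have $v_j=v_ju_m$ because
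$q_{m,s}\le u_m$. The elements $\sum_jv_ju_mv_j^*$ and $r_S$ have the same product with
every $h_{m+1,n}$, so they coincide by Theorem~\ref{thm:env}(ii).
\end{proof}

We come to the notion which separates the stages of the tower. For $1\le s<n$ put
$g_{s,n}=r_sz_{s,n-1}$. These projections decrease with $n$, and
$p_{s,l}\le g_{s,n}$ for $l\ge n$. We call $y\in I(B)$ \emph{left regular} at
$(s,t)\in\N\times X$ if there is $b\in E_s$ such that
\begin{equation}\label{eq:regular}
\lim_{n\to\infty}\|g_{s,n}(y-b)\|_t=0 .
\end{equation}
We call $y$ \emph{regular} at $(s,t)$ if both $y$ and $y^*$ are left regular there,
and we let $\Sing(y)$ be the set of points at which $y$ is not regular.

\begin{lem}\label{lem:regular}
Let\/ $s\in\N$, and let\/ $V$ be a clopen neighbourhood of\/ $t\in X$.
\begin{itemize}
\item[(i)] Regularity of\/ $y$ at\/ $(s,t)$ depends only on\/ $Vr_sy$ and\/ $Vyr_s$.
\item[(ii)] If\/ $Vu_sy$ and\/ $Vyu_s$ belong to\/ $B$, then\/ $y$ is regular at\/ $(s,t)$.
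\item[(iii)] The elements regular at\/ $(s,t)$ form a linear space which is invariant
under left and right multiplication by each\/~$r_S$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $g_{s,n}\le r_s$. For (ii), put $x=Vu_sy$ and
$b=\pi_s(x(t))$. Then $\|g_{s,n}(y-b)\|_t=\|g_{s,n}(x(t)-b)\|$ tends to zero
by~\eqref{eq:pi}, and the same argument applies to~$y^*$.

Linearity in (iii) is clear. Suppose that $y$ satisfies~\eqref{eq:regular}. Since
$g_{s,n}r_S$ is $g_{s,n}$ or $0$ according as $s\in S$ or not, $r_Sy$ is left regular. By
\eqref{eq:orth}, $br_S=br_{S\cap\{1,\dots,s\}}\in E_s$, so $yr_S$ is left regular as well.
Applying this also to $y^*$ completes the proof.
\end{proof}

The following two propositions carry the weight of the argument. The first one
bounds $B_\alpha$ from above.

\begin{prop}\label{prop:upper}
Every element of\/ $B_\alpha$ is a norm limit of elements\/ $y'\in I(B)$ with\/
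$\Sing(y')\in\cI_\alpha$.
\end{prop}

\begin{proof}
We use induction on~$\alpha$. The case $\alpha=0$ is covered by
Lemma~\ref{lem:regular}(ii), and limit stages are immediate. To pass from $\alpha$ to
$\alpha+1$, it suffices to approximate an element $y\in M(J)$, where $J$ is a closed
essential ideal of~$B_\alpha$. By Lemma~\ref{lem:essential} there is a marked partition
$(V_i,m_i)$ with $V_iu_{m_i}\in J$ for all~$i$.

If $\alpha=0$, then $V_iu_sy$ and $V_iyu_s$ lie in $B$ for $s>m_i$. Hence $\Sing(y)$
misses $\{s\mid s>m_i\}\times V_i$ for each $i$, and $\Sing(y)\in\cI_1$.

Now let $\alpha\ge1$ and $\eps>0$. Fix $i$ and write $V=V_i$, $m=m_i$. With
$S(m,0)=\emptyset$, put
\[
e_k=r_{S(m,k)\setminus S(m,k-1)},\qquad f_k=1-r_{S(m,k-1)}\qquad(k\ge1),
\]
so that $f_1=1$ and $f_k=e_k+f_{k+1}$. Define $H_k\colon I(B)\to I(B)$ by
\[
H_k(x)=f_kxf_k-f_{k+1}xf_{k+1}=e_kxf_k+f_{k+1}xe_k .
\]
This is an idempotent linear map of norm at most~$2$. By Lemma~\ref{lem:cover},
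$Ve_k\in J$. Since $y\in M(J)$ and $f_k,f_{k+1}\in B_1\subseteq B_\alpha$, it follows that
$VH_k(y)\in B_\alpha$. The induction hypothesis provides $y_k\in I(B)$ with
\[
\|y_k-VH_k(y)\|\le2^{-k-1}\eps,\qquad\Sing(y_k)\in\cI_\alpha .
\]
As $VH_k(y_k)-VH_k(y)=VH_k\bigl(y_k-VH_k(y)\bigr)$, the series in
\[
y^{(i)}=Vy+\sum_{k=1}^\infty V\bigl(H_k(y_k)-H_k(y)\bigr)
\]
converges in norm, and $\|y^{(i)}-Vy\|\le\eps$.

Let $s\in S(m,k)$. Then $r_sf_j=0$ for $j>k$, so $r_sH_j(x)=0$ for $j>k$ and all~$x$.
Moreover, $\sum_{j\le k}H_j(y)=y-f_{k+1}yf_{k+1}$. Therefore
\[
r_sy^{(i)}=Vr_s\sum_{j\le k}H_j(y_j),\qquad\text{and likewise}\qquad
y^{(i)}r_s=V\sum_{j\le k}H_j(y_j)\,r_s .
\]
By Lemma~\ref{lem:regular}(i) and (iii),
\begin{equation}\label{eq:sing}
\Sing(y^{(i)})\cap\bigl(S(m_i,k)\times V_i\bigr)\subseteq
\Sing(y_1)\cup\dots\cup\Sing(y_k)\in\cI_\alpha .
\end{equation}

Finally, take $y'\in I(B)$ with $V_iy'=y^{(i)}$ for all~$i$. Then $\|y'-y\|\le\eps$
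by~\eqref{eq:central}, and \eqref{eq:sing} shows that $(V_i,m_i)$ is a witness for
$\Sing(y')\in\cI_{\alpha+1}$.
\end{proof}

To bound $B_\alpha$ from below, we consider families $W=(W_{s,n})_{1\le s<n}$ of clopen
subsets of $X$, which we call \emph{patterns}. A pattern determines the projection
\[
p_W=\sum_{1\le s<n}W_{s,n}\,p_{s,n}\in I(B).
\]
Let $\Lim(W)$ be the set of all $(s,t)$ such that every neighbourhood of $t$ meets
$W_{s,n}$ for infinitely many~$n$.

\begin{prop}\label{prop:lower}
If\/ $\alpha\ge1$ and\/ $\Lim(W)\in\cI_\alpha$, then\/ $p_W\in B_\alpha$.
\end{prop}

\begin{proof}
Suppose first that $\Lim(W)\in\cI_1$, with witness $(V_i,m_i)$. Fix $i$, write
$m=m_i$, and let $l>m$. We check that only finitely many terms $W_{s,n}p_{s,n}$ have
non-zero product with $V_ih_{m+1,l}$.
\begin{itemize}
\item If $s>l$, then $p_{s,n}\le r_s$ is orthogonal to $h_{1,l}\ge h_{m+1,l}$.
\item If $m<s\le l$, then $\{s\}\times V_i$ misses $\Lim(W)$. By compactness, $V_i$ meets
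only finitely many~$W_{s,n}$.
\item If $s\le m$ and $n>l$, then $p_{s,n}\le z_{s,l}$ is orthogonal to $h_{m+1,l}$.
\end{itemize}
Thus $p_WV_ih_{m+1,l}\in B$. It follows that $p_WJ\subseteq B$ for the essential ideal
$J=\bigoplus_iC(V_i,I_{m_i+1})$. As $J=J^2$ and $p_W=p_W^*$, we get
$p_W\in M(J)\subseteq B_1$.

We continue by induction, limit stages being trivial. Assume the assertion for some
$\alpha\ge1$ and all patterns, and let $\Lim(W)\in\cI_{\alpha+1}$, with witness
$\cP=(V_i,m_i)$. We shall show that $p_W\in M(J_\alpha(\cP))$, which is contained in
$B_{\alpha+1}$ by Lemma~\ref{lem:essential}. As before, it is enough to prove
$p_WJ_\alpha(\cP)\subseteq B_\alpha$, that is, $p_WV_iyu_{m_i}\in B_\alpha$ for all $i$ and
all $y\in B_\alpha$ with $\|y\|\le1$.

Fix $i$ and $y$, write $m=m_i$ and $u=u_m$, and replace each $W_{s,n}$ by
$W_{s,n}\cap V_i$. Then
\begin{equation}\label{eq:reduced}
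\Lim(W)\cap\bigl(S(m,k)\times X\bigr)\in\cI_\alpha\qquad(k\in\N),
\end{equation}
and we have to show that $p_Wyu\in B_\alpha$. We do this by splitting $p_W$ into a
projection in $B_\alpha$ and a projection which almost annihilates~$yu$.

\smallskip
\emph{Step 1: the exceptional set.}
Let $0<\eps<1$, fix an integer $k\ge\eps^{-2}$, and put $w=yuy^*\in B_\alpha$. By
Proposition~\ref{prop:upper} there are $y',w'\in I(B)$ with $\|y-y'\|<\eps$,
$\|w-w'\|<\eps$ and $\Sing(y'),\,\Sing(w')\in\cI_\alpha$. Put
\[
N=\Sing(y')\cup\Sing(w')\cup\bigl(\{1,\dots,m\}\times X\bigr)\cup\bigl(S(m,k)\times X\bigr).
\]
By \eqref{eq:reduced} and Lemma~\ref{lem:ideal}, $\Lim(W)\cap N\in\cI_\alpha$.

For $1\le s<n$ write $P_{s,n}=\sum_{l\ge n}p_{s,l}\le g_{s,n}$ and $R_s=1-h_{1,s}$. Let
$O_{s,n}$ be the set of all $t\in X$ such that
\begin{equation}\label{eq:three}
\|P_{s,n}w'R_s\|_t<2^{-s}\eps,\qquad\|R_sw'P_{s,n}\|_t<2^{-s}\eps,\qquad
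\|P_{s,n}yu\|_t<4\eps .
\end{equation}
These sets are open and increase with~$n$. We claim that
\begin{equation}\label{eq:claim}
(s,t)\notin N\quad\Longrightarrow\quad t\in O_{s,n}\ \text{ for all large }n.
\end{equation}

Let $(s,t)\notin N$. Choose $c\in E_s$ with $\|g_{s,n}(w'-c)\|_t\to0$. Since $cR_s=0$ by
\eqref{eq:orth}, we have $P_{s,n}w'R_s=P_{s,n}g_{s,n}(w'-c)R_s$. This gives the first
inequality in \eqref{eq:three} for large~$n$. The second follows in the same way from
the left regularity of~$(w')^*$.

For the third, choose $b\in E_s$ with $\|g_{s,n}(y'-b)\|_t\to0$. We may assume that
$b=r_sb$. Then $\|b\|=\|g_{s,n}b\|_t$ for all $n$, whence $\|b\|\le\|y'\|\le2$. As $s>m$ and
$\kappa_s(m)>k$, Lemma~\ref{lem:entangled} and \eqref{eq:sup} give
$\|P_{s,n}bu\|\le2\eps$. Therefore
\[
\|P_{s,n}yu\|_t\le\|y-y'\|+\|g_{s,n}(y'-b)\|_t+\|P_{s,n}bu\|<4\eps
\]
for large $n$, and \eqref{eq:claim} is proved.

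\smallskip
\emph{Step 2: the splitting.}
Let $U_{s,n}$ be the closure of $O_{s,n}$, and define two patterns by
\[
W'_{s,n}=W_{s,n}\setminus U_{s,n},\qquad W''_{s,n}=W_{s,n}\cap U_{s,n}.
\]
Then $p_W=p_{W'}+p_{W''}$. If $(s,t)\notin N$, then by \eqref{eq:claim} some $O_{s,n}$ is a
neighbourhood of $t$, and it misses $W'_{s,l}$ for all $l\ge n$. Hence
$\Lim(W')\subseteq\Lim(W)\cap N$, and the induction hypothesis gives $p_{W'}\in B_\alpha$.

\smallskip
\emph{Step 3: the remainder.}
Put $Q_s=\sum_{n>s}U_{s,n}p_{s,n}\le r_s$. On the clopen set
$U_{s,n}\setminus U_{s,n-1}$, where $U_{s,s}=\emptyset$, the projection $Q_s$ agrees with
$P_{s,n}$. Outside the closure of $\bigcup_nU_{s,n}$ it vanishes. So
\eqref{eq:three}, \eqref{eq:closure} and \eqref{eq:central} yield
\[
\|Q_sw'R_s\|\le2^{-s}\eps,\qquad\|R_sw'Q_s\|\le2^{-s}\eps,\qquad\|Q_syu\|\le4\eps .
\]
In particular, $\|Q_sw'Q_s\|\le\|Q_syu\|^2+\eps\le16\eps^2+\eps$.

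Let $Q=Q_1+\dots+Q_l$ for some~$l$. Since $R_sQ=QR_s=Q_{s+1}+\dots+Q_l$ for $s\le l$, we have
\[
Qw'Q=\sum_{s\le l}Q_sw'Q_s+\sum_{s\le l}Q_sw'R_sQ+\sum_{s\le l}QR_sw'Q_s .
\]
The first sum is block diagonal, so its norm is at most $16\eps^2+\eps$. Each of the
other two has norm at most~$\eps$. Thus
\[
\|Qyu\|^2=\|QwQ\|\le\|Qw'Q\|+\eps\le16\eps^2+4\eps\le20\eps .
\]
Every finite partial sum of $p_{W''}$ is dominated by such a~$Q$. By \eqref{eq:sup},
$\|p_{W''}yu\|^2\le20\eps$. Since $p_{W'}yu\in B_\alpha$, we conclude that
$\dist(p_Wyu,B_\alpha)\le\sqrt{20\eps}$. As $\eps$ was arbitrary, $p_Wyu\in B_\alpha$.
\end{proof}

For a set $T\subseteq\N\times X$ with clopen sections we now define
\[
p_T=\sum_{s\in\N}\ \sum_{\substack{n>s\\ n\text{ even}}}T_s\,p_{s,n}.
\]

\begin{theor}\label{thm:level}
Let\/ $T\subseteq\N\times X$ have clopen sections, and let\/ $\alpha$ be any ordinal. If\/
$T\in\cI_\alpha$, then\/ $p_T\in B_\alpha$. If\/ $T\notin\cI_\alpha$, then\/
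$\dist(p_T,B_\alpha)\ge1/2$.
\end{theor}

\begin{proof}
We have $p_T=p_W$ for the pattern with $W_{s,n}=T_s$ for even $n$ and
$W_{s,n}=\emptyset$ for odd~$n$, and $\Lim(W)=T$. The first assertion is therefore
Proposition~\ref{prop:lower} if $\alpha\ge1$, and it is trivial if $\alpha=0$.

Suppose that $\dist(p_T,B_\alpha)<1/2$. By Proposition~\ref{prop:upper} there is $y'$
with $\|y'-p_T\|<1/2$ and $\Sing(y')\in\cI_\alpha$. Assume that $y'$ is regular at some
$(s,t)\in T$, and take $b\in E_s$ with $\|g_{s,n}(y'-b)\|_t\to0$. By
Lemma~\ref{lem:entangled},
\[
\lim_{n\to\infty}\|p_{s,n}y'p_{s,n}-\omega_s(b)p_{s,n}\|_t=0 .
\]
On the other hand, $p_{s,n}p_Tp_{s,n}$ equals $T_sp_{s,n}$ for even $n$ and $0$ for
odd~$n$. Since $t\in T_s$ and $\|p_{s,n}\|_t=1$, both $|1-\omega_s(b)|$ and $|\omega_s(b)|$
are at most $\|y'-p_T\|<1/2$, which is impossible. Hence $T\subseteq\Sing(y')$, and
$T\in\cI_\alpha$.
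\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:long}]
Suppose that $X$ resolves all limit ordinals up to $\gamma$, and let $\alpha\le\gamma$.
Proposition~\ref{prop:chain} provides $\delta>\alpha$ and a set
$T\in\cI_\delta\setminus\cI_\alpha$ with clopen sections. By Theorem~\ref{thm:level},
$p_T\in B_\delta\setminus B_\alpha$. The tower is therefore not constant from $\alpha$ on, which
means that $B_{\alpha+1}\ne B_\alpha$.

By Lemma~\ref{lem:resolve}, this applies to the one-point space, where $B=A$, for every
countable~$\gamma$. Together with Lemma~\ref{lem:prime}, this proves
Theorem~\ref{thm:main}. The second part of Lemma~\ref{lem:resolve} gives
Theorem~\ref{thm:long}.
\end{proof}

\section{Towers}\label{sec:towers}

We end with some comments on the separable case, so let $X$ be a point. Then $\cI_1$
consists of the finite subsets of $\N$, and an infinite set $T$ belongs to $\cI_2$ if
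and only if $\kappa_s(m)\to\infty$ along $T$ for some~$m$. An element of
$\Mit3A\setminus\Mit2A$ is now easy to write down. For $j<l$ choose $s(j,l)$ such that
$\kappa_{s(j,l)}$ begins with $j$ entries equal to $j$, followed by the entry~$l$. Put
$T^j=\{s(j,l)\mid l>j\}$ and $T=\bigcup_jT^j$. Each $T^j$ lies in $\cI_2$, as one sees by
taking $m=j+1$, and $T\cap S(1,k)=T^1\cup\dots\cup T^k$. Hence $T\in\cI_3$. But
$T\cap S(m,m)$ contains the infinite set $T^m$ for every $m$, so $T\notin\cI_2$. The
projection $p_T$ is as required.

In \cite[Section~4]{AM06}, separable prime $C^*$-algebras are divided into three
classes, according to whether the local multiplier algebra is simple, has a proper
minimal ideal, or has no minimal ideal. Our algebra is of the third kind, and the
absence of minimal ideals persists at every countable stage. Indeed, $\Mit\alpha A$ is
prime by Theorem~\ref{thm:env} and Lemma~\ref{lem:prime}. A minimal non-zero closed
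ideal $J$ of it would be the smallest one, both in $\Mit\alpha A$ and in $M(J)$. We would
then have $\Mit{\alpha+1}A=M(J)=\Mit{\alpha+2}A$, contrary to Theorem~\ref{thm:main}.

The tower of any single $C^*$-algebra does stop eventually, since it lies in the
injective envelope. We have not determined where this happens for~$A$. When $X$ is a
point, \eqref{eq:witness} involves only countably many conditions, so
$\cI_{\omega_1+1}=\cI_{\omega_1}$ and the projections $p_T$ give no information beyond
$\omega_1$. We do not know whether the tower of every separable $C^*$-algebra stops
by stage $\omega_1$, nor whether a tower can stop at exactly the $n$-th step for a
given finite $n\ge3$.

\begin{thebibliography}{99}

\bibitem{AM03}
P.~Ara and M.~Mathieu, \emph{Local multipliers of $C^*$-algebras},
Springer, London, 2003.

\bibitem{AM06}
P.~Ara and M.~Mathieu, \emph{A not so simple local multiplier algebra},
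J. Funct. Anal. \textbf{237} (2006), 721--737; arXiv:math/0509437.

\bibitem{AM08}
P.~Ara and M.~Mathieu, \emph{Maximal $C^*$-algebras of quotients and injective
envelopes of $C^*$-algebras}, Houston J. Math. \textbf{34} (2008), 827--872.

\bibitem{AM11}
P.~Ara and M.~Mathieu, \emph{When is the second local multiplier algebra of a
$C^*$-algebra equal to the first?}, Bull. London Math. Soc. \textbf{43} (2011),
1167--1180.

\bibitem{AFM09}
M.~Argerami, D.~Farenick and P.~Massey, \emph{The gap between local multiplier
algebras of $C^*$-algebras}, Q. J. Math. \textbf{60} (2009), 273--281.

\bibitem{AFM13}
M.~Argerami, D.~Farenick and P.~Massey, \emph{Injective envelopes and local multiplier
algebras of some spatial continuous trace $C^*$-algebras, II}, arXiv:1102.4869.

\bibitem{FP}
M.~Frank and V.~I.~Paulsen, \emph{Injective envelopes of $C^*$-algebras as operator
modules}, Pacific J. Math. \textbf{212} (2003), 57--69.

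\bibitem{GMR}
R.~Grigorchuk, M.~Musat and M.~R{\o}rdam, \emph{Just-infinite $C^*$-algebras},
Comment. Math. Helv. \textbf{93} (2018), 157--201.

\bibitem{ham}
M.~Hamana, \emph{Injective envelopes of $C^*$-algebras},
J. Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem{mat}
M.~Mathieu, \emph{The second local multiplier algebra of a separable $C^*$-algebra},
arXiv:1110.6858.

\bibitem{ped}
G.~K.~Pedersen, \emph{Approximating derivations on ideals of $C^*$-algebras},
Invent. Math. \textbf{45} (1978), 299--305.

\bibitem{ror}
M.~R{\o}rdam, \emph{Just-infinite $C^*$-algebras and their invariants},
arXiv:1705.02818.

\bibitem{SW}
K.~Sait\^o and J.~D.~M.~Wright, \emph{Monotone complete $C^*$-algebras and generic
dynamics}, Springer, London, 2015.

\bibitem{somer}
D.~W.~B.~Somerset, \emph{The local multiplier algebra of a $C^*$-algebra, II},
J. Funct. Anal. \textbf{171} (2000), 308--330.

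\end{thebibliography}

\end{document}
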